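\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{keylemma}{Key Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\fus}{\boxtimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\irr}{Irr}

\title{Gluing vertex algebras via lax tensor functors}
\author{Claude}
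\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three main theorems of Creutzig, Kanade, and McRae on gluing vertex algebras. For $\cU$ semisimple, a commutative algebra $\bigoplus_i U_i\fus V_i$ in $\cU\fus\cV$ is the same as a contravariant braided lax tensor functor sending $U_i$ to $V_i$. The canonical algebra corresponds to the contragredient functor. Conversely, if the categories are rigid, the algebra is simple, and the two unit objects form a dual pair, then the structure maps of the functor have explicit inverses. Thus the functor itself supplies the braid-reversed equivalence. The proof uses no tensor category of modules over the algebra, no Drinfeld center, and no categorical dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We revisit the correspondence, established by Creutzig, Kanade, and McRae \cite{CKM}, between commutative algebras in a Deligne product of braided tensor categories and braid-reversed equivalences between the factors. For vertex operator algebras $U$ and $V$, this correspondence describes the simple extensions of $U\otimes V$ in which $U$ and $V$ are mutual commutants. In the applications there are often infinitely many simple modules, and the category of $V$-modules need not be semisimple. Our purpose is to derive the correspondence, in this generality, from one elementary lemma on lax tensor functors.

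We state the categorical theorems first and the vertex algebraic theorem next, and then compare the proof with earlier ones. The three Main Theorems are those of \cite{CKM}, with the same numbering. Terminology is fixed in Section \ref{sec:basic}.

\subsection{Results on tensor categories}

\subsubsection{From equivalences to algebras}

The first theorem constructs the canonical algebra without assuming rigidity or finiteness.

\begin{mthm}\label{mt1}
If a semisimple braided tensor category $\cC$ has a contragredient functor $X\mapsto X'$, then
\[
A=\bigoplus_{X\in\irr(\cC)}X'\fus X
\]
carries a commutative algebra structure in $(\cC\fus\cC^{\rev})_\oplus$. When $\cC$ is rigid, $A$ is simple, and the multiplication rule $M_{X^*\fus X,\,Y^*\fus Y}^{Z^*\fus Z}$ equals $1$ exactly when $Z$ occurs in $X\otimes Y$.
\end{mthm}

\subsubsection{From algebras to equivalences}

The converse concerns the following data:
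\begin{enumerate}
\item Ribbon categories $\cU$ and $\cV$, with $\cU$ semisimple. Neither needs to be finite.
\item Pairwise non-isomorphic simple objects $U_i$ of $\cU$ and non-zero objects $V_i$ of $\cV$, indexed by a set $I$, with $U_0=\vac$, $V_0=\vac$, and $\Hom(\vac,V_i)=0$ for $i\neq0$.
\item A simple commutative algebra $A=\bigoplus_{i\in I}U_i\fus V_i$ in $(\cU\fus\cV)_\oplus$.
\end{enumerate}
Write $\cU_A$ and $\cV_A$ for the full subcategories of finite direct sums of the $U_i$ and of the $V_i$.

\begin{mthm}\label{mt2}
Given these data:
\begin{enumerate}
\item $\cU_A$ and $\cV_A$ are ribbon subcategories, and $\cV_A$ is semisimple, with the $V_i$ as its pairwise non-isomorphic simple objects.
\item Some braid-reversed tensor equivalence $\tau:\cU_A\to\cV_A$ satisfies $\tau(U_i)\cong V_i^*$ for all $i\in I$.
\end{enumerate}
\end{mthm}

In \cite{CKM} it is also assumed that the twist acts on each summand of $A$ by a sign. We do not need this. We regard $A$ as a lax tensor functor with $U_i\mapsto V_i$ and apply the following lemma, which involves neither a braiding nor a twist.

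\begin{keylemma}\label{key}
Let $\cS$ and $\cV$ be rigid tensor categories with $\cS$ semisimple, and let $(F,J,\eta):\cS\to\cV$ be a lax tensor functor. Assume that:
\begin{enumerate}
\item[(a)] $\eta:\vac\to F(\vac)$ is invertible, and $\Hom(\vac,F(X))=0$ for simple $X\not\cong\vac$.
\item[(b)] $F$ has no left or right ideals except $0$ and $F$.
\end{enumerate}
Then $F(X^*)\cong F(X)^*$ for all $X$. If $X$ is simple and $F(X)\neq0$, then $J_{X,Y}:F(X)\otimes F(Y)\to F(X\otimes Y)$ is invertible for all $Y$.
\end{keylemma}

The idea is as follows. By (b), the natural pairing of $F(X^*)$ with $F(X)$ is non-degenerate, and its coevaluation gives a left inverse of $J_{X,Y}$. By (a), this is also a right inverse up to a scalar independent of $Y$. Taking $Y=\vac$ shows that the scalar is $1$.

\subsection{Results on vertex operator algebras}

\begin{mthm}\label{mt3}
Let $U$ and $V$ be simple self-contragredient vertex operator algebras. Let $\cU$ and $\cV$ be locally finite categories of their modules which are closed under contragredients and carry the vertex tensor category structure of \cite{HLZ}. Suppose that $\cU$ is semisimple and that $\cV$ contains all submodules and quotients of its objects.
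\begin{enumerate}
\item Let $\tau:\cU\to\cV$ be a braid-reversed tensor equivalence such that $\theta_{\tau(X)}=\pm\tau(\theta_X^{-1})$ for each simple $X$, the sign depending on $X$. Then
\[
A=\bigoplus_{X\in\irr(\cU)}X'\otimes\tau(X)
\]
is a $\frac12\ZZ$-graded conformal vertex algebra extending $U\otimes V$. When $\cU$ is rigid, $A$ is simple, and $M_{X'\otimes\tau(X),\,Y'\otimes\tau(Y)}^{Z'\otimes\tau(Z)}=1$ exactly when $Z$ occurs in $X\fus Y$.
\item Let $\cU$ and $\cV$ be ribbon, and let $A=\bigoplus_{i\in I}U_i\otimes V_i$ be a simple $\frac12\ZZ$-graded conformal vertex algebra extending $U\otimes V=U_0\otimes V_0$. Here the $U_i$ are pairwise non-isomorphic simple modules in $\cU$, and the $V_i$ are non-zero modules in $\cV$ with $\Hom(V,V_i)=0$ for $i\neq0$. Then both conclusions of Main Theorem \ref{mt2} hold, with $\tau(U_i)\cong V_i'$.
\end{enumerate}
\end{mthm}

The conditions $V_i\neq0$ and $V_0=V$ are implicit in the statement in \cite{CKM}, where the conclusion forces them.

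\subsection{Relation to earlier work}

For \'etale algebras in fusion categories, the converse direction is contained in the classification of Davydov, Nikshych, and Ostrik \cite[Section 3]{DNO}. Lin \cite{Lin} treated rational vertex operator algebras. Both arguments use semisimplicity of the category of $A$-modules. The proof in \cite{CKM} avoids semisimplicity. It embeds $\cU$ and $\cV$ in the tensor category of $A$-modules, identifies the modules induced from $U_i$ and $V_i^*$ by long calculations ending in categorical dimensions, and then compares braidings in a Drinfeld center. The canonical algebra is obtained there separately, from internal Homs and central functors.

The closest work to ours is McRae's mirror equivalence theorem \cite{M2}. He builds a lax tensor functor $\cU\to\cV$ from induction and $U$-invariants, and proves that its structure maps are invertible by an argument from \cite{M1}. The idea of proving that such a functor is strong is therefore his. His theorem does not require $\cV$ to be rigid but does require the $V_i$ to be semisimple, and we do not reprove it. His proof depends on a technical lemma about the image of $J_{X,X^*}$, and it ends by quoting the theorem of \cite{CKM}. It thus does not give an independent proof of that theorem.

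Other ingredients are also known. The contravariant functor of Section \ref{sec:dict} appears in Davydov's work on modular categories \cite[Section 2.5]{Da}. For algebras as lax tensor functors see \cite{JP}, and \cite{CN} for a recent use of braided lax functors. That simplicity makes the natural pairing non-degenerate is familiar from \cite{KO} and is also used in \cite{CKM}. The Key Lemma has an analogue in the theory of ergodic actions of compact quantum groups \cite{BDV,PR}. What we add is the observation that hypothesis (a) makes the coevaluation compatible with $J$ automatically. This replaces the calculations mentioned above, and the braidings then match by the very definition of commutativity.

Sections \ref{sec:basic}--\ref{sec:mirror} use only basic facts about duals and braidings \cite{EGNO}. Section \ref{sec:voa} also uses standard facts about intertwining operators and the description of vertex operator algebra extensions as algebras \cite{HKL,CKL}. No result of \cite{CKM} or \cite{M2} is used.

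\section{Algebras and lax tensor functors}\label{sec:basic}

In this section we fix conventions and translate algebras in a Deligne product into functors.

\subsection{Tensor categories}

A \textbf{tensor category} is an abelian monoidal category, linear over a field $\FF$, with bilinear tensor product and $\End(\vac)=\FF$. It is \textbf{semisimple} if each object is a finite direct sum of simple objects, all with endomorphism ring $\FF$. We write $\irr(\cC)$ for a set of representatives of the simple objects. Functors are $\FF$-linear, and we suppress associativity and unit isomorphisms.

The left dual $X^*$ comes with $e_X:X^*\otimes X\to\vac$ and $i_X:\vac\to X\otimes X^*$, and ${}^*X$ is the right dual. In a braided category these two duals are isomorphic. A \textbf{contragredient functor} is a contravariant endofunctor $X\mapsto X'$ that permutes the simple objects, together with isomorphisms $\Hom(W\otimes X,\vac)\cong\Hom(W,X')$ natural in $W$ and $X$. In a rigid category $X'\cong X^*$.

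Let $\cC$ have braiding $\cR$. Then $\cC^{\rev}$ is $\cC$ with braiding $\cR^{\rev}_{X,Y}=\cR_{Y,X}^{-1}$, and a braid-reversed equivalence out of $\cC$ is a braided equivalence out of $\cC^{\rev}$. We write $\cC^\vee$ for $\cC$ with its arrows reversed and the same tensor product. Its braiding $X\otimes Y\to Y\otimes X$ is the arrow $\cR_{X,Y}^{-1}$ of $\cC$. If $\cC$ is semisimple or rigid, so is $\cC^\vee$.

\subsection{Lax tensor functors}

A \textbf{lax tensor functor} is a functor $F$ with a morphism $\eta:\vac\to F(\vac)$ and natural morphisms $J_{X,Y}:F(X)\otimes F(Y)\to F(X\otimes Y)$ such that
\begin{gather}
J_{X\otimes Y,Z}(J_{X,Y}\otimes\Id)=J_{X,Y\otimes Z}(\Id\otimes J_{Y,Z}),\label{assoc}\\
J_{\vac,X}(\eta\otimes\Id)=\Id=J_{X,\vac}(\Id\otimes\eta).\label{unit}
\end{gather}
It is \textbf{braided} if $J_{Y,X}\cR_{F(X),F(Y)}=F(\cR_{X,Y})J_{X,Y}$. For a functor on $\cC^\vee$, this condition reads, in terms of the braiding of $\cC$,
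\begin{equation}\label{comm}
F(\cR_{X,Y})\,J_{Y,X}\,\cR_{F(X),F(Y)}=J_{X,Y}.
\end{equation}
A \textbf{left ideal} is a subfunctor $N\subseteq F$ such that $J_{X,Y}$ maps $F(X)\otimes N(Y)$ into $N(X\otimes Y)$ for all $X,Y$. Right ideals are defined symmetrically. If $F$ is braided, the two notions coincide.

\subsection{Algebras in a Deligne product}\label{sec:dict}

Let $\cU$ and $\cV$ be braided tensor categories with $\cU$ semisimple. The objects of $\cU\fus\cV$ are finite direct sums of objects $X\fus W$, with
\[
\Hom(X\fus W,Y\fus Z)=\Hom(X,Y)\otimes_\FF\Hom(W,Z),
\]
and the tensor product and braiding are taken factorwise. The completion $(\cU\fus\cV)_\oplus$ allows arbitrary direct sums; a morphism must send each summand into finitely many summands.

Consider an object
\[
A=\bigoplus_{X\in\irr(\cU)}A_X,\qquad A_X=X\fus V_X,
\]
where some of the objects $V_X$ of $\cV$ may be zero. A commutative algebra structure on $A$ consists of an associative multiplication $\mu$ with $\mu\cR_{A,A}=\mu$ and a unit $\iota$. An \textbf{ideal} is a subobject $\bigoplus_X X\fus N_X$, with $N_X\subseteq V_X$, that is stable under multiplication by $A$. The algebra is \textbf{simple} if its only ideals are $0$ and $A$. This holds whenever $A$ is a simple $A$-module, and it is equivalent to that condition when $\cV$ is semisimple. The \textbf{multiplication rule} $M_{A_X,A_Y}^{A_Z}$ is $1$ if $A_Z\subseteq\mu(A_X\otimes A_Y)$ and is $0$ otherwise.

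Define $F:\cU^\vee\to\cV$ by the finite sum
\[
F(Y)=\bigoplus_{X\in\irr(\cU)}\Hom_\cU(Y,X)\otimes_\FF V_X,
\]
so that $F(X)=V_X$ for $X\in\irr(\cU)$. By semisimplicity, every functor $\cU^\vee\to\cV$ arises in this way from its values on simple objects. The formula for morphisms in $\cU\fus\cV$ gives a natural isomorphism $\Hom(W,F(Y))\cong\Hom(Y\fus W,A)$. In other words, there are morphisms $u_Y:Y\fus F(Y)\to A$ with two properties:
\begin{itemize}
\item Every morphism $Y\fus W\to A$ equals $u_Y(\Id\fus g)$ for a unique $g:W\to F(Y)$.
\item $u_Y(f\fus\Id)=u_X(\Id\fus F(f))$ for every $f:X\to Y$ in $\cU$.
\end{itemize}
For $X\in\irr(\cU)$, $u_X$ is the inclusion of $A_X$.

\begin{prop}\label{dict}
The formulas
\begin{equation}\label{mu}
\mu(u_X\otimes u_Y)=u_{X\otimes Y}(\Id\fus J_{X,Y}),\qquad\iota=u_\vac(\Id\fus\eta)
\end{equation}
define a bijection between commutative algebra structures on $A$ and braided lax tensor structures on $F$. Ideals of $A$ correspond to ideals of $F$. If $X,Y$ are simple and $J_{X,Y}$ is invertible, then $\mu(A_X\otimes A_Y)$ is the sum of the $A_Z$ for which $Z$ occurs in $X\otimes Y$.
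\end{prop}

\begin{proof}
By the two properties of $u$, a morphism $\mu$ determines a unique natural $J$ satisfying \eqref{mu}. Conversely, a natural $J$ defines $\mu$ by \eqref{mu} for simple $X,Y$, and the formula extends to all $X,Y$ by additivity. Likewise $\iota$ and $\eta$ determine each other. We have
\begin{align*}
\mu(\mu\otimes\Id)(u_X\otimes u_Y\otimes u_Z)&=u_{X\otimes Y\otimes Z}\big(\Id\fus J_{X\otimes Y,Z}(J_{X,Y}\otimes\Id)\big),\\
\mu(\Id\otimes\mu)(u_X\otimes u_Y\otimes u_Z)&=u_{X\otimes Y\otimes Z}\big(\Id\fus J_{X,Y\otimes Z}(\Id\otimes J_{Y,Z})\big),\\
\mu\cR_{A,A}(u_X\otimes u_Y)&=u_{Y\otimes X}\big(\cR_{X,Y}\fus J_{Y,X}\cR_{F(X),F(Y)}\big)\\
&=u_{X\otimes Y}\big(\Id\fus F(\cR_{X,Y})J_{Y,X}\cR_{F(X),F(Y)}\big).
\end{align*}
By the uniqueness property of $u$, associativity of $\mu$ is equivalent to \eqref{assoc} and commutativity to \eqref{comm}. In the same way, the unit axiom is equivalent to \eqref{unit}.

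Families of subobjects $N_X\subseteq V_X$ correspond to subfunctors $N\subseteq F$, and $u_Y(\Id\fus g)$ factors through $\bigoplus_X X\fus N_X$ exactly when $g$ factors through $N(Y)$. So \eqref{mu} matches the ideals. Finally, if $J_{X,Y}$ is invertible, then $\mu(A_X\otimes A_Y)$ is the image of $u_{X\otimes Y}$. Decomposing $X\otimes Y$ into simple objects shows that this image is the stated sum.
\end{proof}

\section{From equivalences to algebras}\label{sec:canonical}

In this section we obtain the canonical algebra by applying Proposition \ref{dict} to the contragredient functor.

\subsection{The contragredient functor}

\begin{lemma}\label{contra}
A contragredient functor on a braided tensor category $\cC$ is a braided lax tensor functor $D:\cC^\vee\to\cC^{\rev}$ with invertible $\eta$. If $\cC$ is rigid, then $D$ is a braided tensor equivalence.
\end{lemma}

\begin{proof}
For pairings $p_k:W_k\otimes X_k\to\vac$, set
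\[
p_1*p_2=(p_1\otimes p_2)(\Id\otimes\cR_{W_2,X_1}\otimes\Id):\;W_1\otimes W_2\otimes X_1\otimes X_2\to\vac.
\]
This operation is natural in all four objects and has unit $\Id_\vac$. It is associative: by the hexagon axioms, both triple products consist of $\cR_{W_3,X_1}$, then $\cR_{W_2,X_1}\otimes\cR_{W_3,X_2}$, then $p_1\otimes p_2\otimes p_3$. Moreover, on $W_2\otimes W_1\otimes X_1\otimes X_2$ we have
\begin{equation}\label{nest}
(p_2*p_1)(\Id\otimes\cR_{X_1,X_2})=p_2(\Id\otimes p_1\otimes\Id)=(p_1*p_2)(\cR_{W_2,W_1}\otimes\Id).
\end{equation}
Indeed, the two crossings on the left combine to $\cR_{W_1\otimes X_1,X_2}$, and the two on the right to $\cR_{W_2,W_1\otimes X_1}$. In each case naturality lets us apply $p_1$ first, leaving a braiding with $\vac$.

Let $e_X:X'\otimes X\to\vac$ correspond to $\Id_{X'}$. Then a morphism $g:W\to X'$ corresponds to the pairing $e_X(g\otimes\Id)$, and $e_X(f'\otimes\Id)=e_Y(\Id\otimes f)$ for $f:X\to Y$. Let $J_{X,Y}:X'\otimes Y'\to(X\otimes Y)'$ correspond to $e_X*e_Y$. Let $\eta:\vac\to\vac'$ correspond to $\Id_\vac$; it is invertible since $\vac$ and $\vac'$ represent the same functor. Naturality of $J$, \eqref{assoc}, and \eqref{unit} are the corresponding properties of $*$. The morphism $(\cR_{X,Y})'J_{Y,X}\cR^{\rev}_{X',Y'}$ corresponds to
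\[
(e_Y*e_X)(\cR_{Y',X'}^{-1}\otimes\cR_{X,Y}),
\]
which is $e_X*e_Y$ by \eqref{nest}. This proves \eqref{comm}.

If $\cC$ is rigid, then $D$ is the duality functor, hence an equivalence. By \eqref{nest}, $J_{X,Y}\cR_{Y^*,X^*}$ corresponds to $e_Y(\Id\otimes e_X\otimes\Id)$. So it is the standard isomorphism $Y^*\otimes X^*\to(X\otimes Y)^*$, and $J_{X,Y}$ is invertible.
\end{proof}

\subsection{The canonical algebra}

\begin{proof}[Proof of Main Theorem \ref{mt1}]
By Lemma \ref{contra} and Proposition \ref{dict}, $\bigoplus_X X\fus X'$ is a commutative algebra in $(\cC\fus\cC^{\rev})_\oplus$. For simple $X$,
\[
\Hom(X,X'')\cong\Hom(X\otimes X',\vac)\cong\Hom(X'\otimes X,\vac)\cong\End(X')\neq0,
\]
so $X''\cong X$. Reindexing by $X\mapsto X'$ therefore identifies this algebra with $A$.

Let $\cC$ be rigid. Then $J$ is invertible, so by Proposition \ref{dict} the product of $X^*\fus X$ and $Y^*\fus Y$ contains $Z^*\fus Z$ exactly when $Z^*$ occurs in $X^*\otimes Y^*$, that is, when $Z$ occurs in $X\otimes Y$. A non-zero ideal contains one of the simple summands $X^*\fus X$. Since $\vac$ occurs in $X^*\otimes X$, the ideal contains the unit $\vac\fus\vac$, and so it equals $A$.
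\end{proof}

\section{From algebras to equivalences}\label{sec:mirror}

We first deduce Main Theorem \ref{mt2} from the Key Lemma, and then prove the lemma.

\subsection{The mirror equivalence}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
Put $\cS=\cU^\vee$, and let $F:\cS\to\cV$ be the braided lax tensor functor attached to $A$ by Proposition \ref{dict}. Then $F(U_i)=V_i$, and $F$ vanishes on the other simple objects. The morphism $\eta$ is a non-zero endomorphism of $V_0=\vac$, so hypothesis (a) of Key Lemma \ref{key} holds. Hypothesis (b) holds because $A$ is simple and $F$ is braided. Checking on simple objects, we see from (a) that $F$ induces bijections
\begin{equation}\label{inv}
\Hom_\cS(\vac,Z)\cong\Hom_\cV(\vac,F(Z))
\end{equation}
for all $Z$.

Let $X$ and $Y$ be among the $U_i$. Since $F(X^*)\cong F(X)^*\neq0$, the simple object $X^*$ is also among them. If $Z$ is a simple summand of $X\otimes Y$, then $Y$ is a summand of $X^*\otimes Z$. Hence $F(Y)\neq0$ is a summand of
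\[
F(X^*\otimes Z)\cong F(X^*)\otimes F(Z),
\]
and so $F(Z)\neq0$. Thus $\cU_A$ is closed under duals and tensor products. By the Key Lemma, $F$ restricts to a (strong) braided tensor functor on $\cU_A^\vee$. Next,
\begin{align*}
\Hom(F(Y),F(X))&\cong\Hom(\vac,F(X)\otimes F(Y)^*)\cong\Hom(\vac,F(X\otimes Y^*))\\
&\cong\Hom_\cS(\vac,X\otimes Y^*)\cong\Hom_\cS(Y,X).
\end{align*}
Therefore $\Hom(V_i,V_j)$ is zero for $i\neq j$ and is spanned by the identity for $i=j$. So $F$ is fully faithful on $\cU_A^\vee$, and it gives a braided tensor equivalence $\cU_A^\vee\to\cV_A$. In particular, $\cV_A$ is closed under duals and tensor products and is semisimple, with pairwise non-isomorphic simple objects $V_i$. Both subcategories are full, so they inherit the twists. This proves (1).

By Lemma \ref{contra}, duality is a braided tensor equivalence $D:\cU_A^\vee\to\cU_A^{\rev}$. Then $\tau=F\circ D^{-1}:\cU_A^{\rev}\to\cV_A$ is a braided tensor equivalence. Since $D(U_i^*)\cong U_i$, we get $\tau(U_i)\cong F(U_i^*)\cong V_i^*$. This proves (2).
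\end{proof}

\subsection{Proof of Key Lemma \ref{key}}

Identify $F(\vac)$ with $\vac$ by $\eta$, so that $J_{\vac,Y}$ and $J_{Y,\vac}$ are identities. For any $X$, consider the pairing
\[
p_X=F(e_X)J_{X^*,X}:F(X^*)\otimes F(X)\to\vac.
\]
Rigidity of $\cV$ turns it into morphisms $\varphi_X:F(X^*)\to F(X)^*$ and $\psi_X:F(X)\to{}^*F(X^*)$, with $\varphi_X=\psi_X^*$.

\medskip\noindent\textbf{Step 1: the pairing is non-degenerate.}
Call $h:W\to F(X)$ \emph{null} if
\[
F(f)J_{Y,X}(\Id\otimes h)=0\qquad\text{for all $Y$ and all }f:Y\otimes X\to\vac.
\]
Every such $f$ has the form $e_X(g\otimes\Id)$, and then $F(f)J_{Y,X}=p_X(F(g)\otimes\Id)$. So $h$ is null exactly when $p_X(\Id\otimes h)=0$, that is, when $h$ factors through $N(X)=\ker\psi_X$.

Suppose $h$ is null. By naturality of $J$, so is $F(g)h$ for any morphism $g$ with source $X$. By \eqref{assoc}, so is $J_{Z,X}(\Id\otimes h)$ for any $Z$. Thus $N$ is a left ideal. Taking $X=Y=\vac$ and $f=\Id$ shows that $N(\vac)=0$, so $N=0$ by (b). Hence $\psi_X$ is a monomorphism, and its dual $\varphi_X$ is an epimorphism.

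The same argument with left and right interchanged gives a right ideal whose value at $X^*$ is $\ker\varphi_X$ and whose value at $\vac$ is zero. So $\varphi_X$ is also a monomorphism. Thus $\varphi_X:F(X^*)\to F(X)^*$ is an isomorphism, and there is a coevaluation $c:\vac\to F(X)\otimes F(X^*)$ with
\begin{equation}\label{zigzag}
(\Id\otimes p_X)(c\otimes\Id)=\Id_{F(X)}.
\end{equation}

\medskip\noindent\textbf{Step 2: the inverse of $J_{X,Y}$.}
Let $X$ be simple with $F(X)\neq0$. The space $\Hom(\vac,X\otimes X^*)\cong\End(X)$ is spanned by $i_X$. Since \eqref{inv} follows from (a) alone, there is a scalar $\lambda$ such that
\begin{equation}\label{lambda}
J_{X,X^*}\,c=\lambda F(i_X).
\end{equation}
Define $K_Y$ to be the composition
\begin{align*}
F(X\otimes Y)&\xrightarrow{c\otimes\Id}F(X)\otimes F(X^*)\otimes F(X\otimes Y)\\
&\xrightarrow{\Id\otimes J_{X^*,X\otimes Y}}F(X)\otimes F(X^*\otimes X\otimes Y)\xrightarrow{\Id\otimes F(e_X\otimes\Id)}F(X)\otimes F(Y).
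\end{align*}
By \eqref{assoc} and naturality of $J$,
\[
F(e_X\otimes\Id)J_{X^*,X\otimes Y}(\Id\otimes J_{X,Y})=F(e_X\otimes\Id)J_{X^*\otimes X,Y}(J_{X^*,X}\otimes\Id)=p_X\otimes\Id.
\]
Together with \eqref{zigzag}, this gives
\[
K_YJ_{X,Y}=(\Id\otimes p_X\otimes\Id)(c\otimes\Id\otimes\Id)=\Id.
\]
In the other order, naturality, \eqref{assoc}, and \eqref{lambda} give
\begin{align*}
J_{X,Y}K_Y&=F(\Id\otimes e_X\otimes\Id)\,J_{X,X^*\otimes X\otimes Y}(\Id\otimes J_{X^*,X\otimes Y})(c\otimes\Id)\\
&=F(\Id\otimes e_X\otimes\Id)\,J_{X\otimes X^*,X\otimes Y}(J_{X,X^*}c\otimes\Id)\\
&=\lambda F\big((\Id\otimes e_X\otimes\Id)(i_X\otimes\Id\otimes\Id)\big)=\lambda\,\Id.
\end{align*}
For $Y=\vac$, the morphism $J_{X,\vac}$ is the identity, so these two equations say $\Id_{F(X)}=K_\vac=\lambda\,\Id_{F(X)}$. Hence $\lambda=1$, and $K_Y$ is inverse to $J_{X,Y}$ for every $Y$.\qed

\begin{rema}
The $V_i$ need not be simple in the larger category $\cV$. Let $\cU$ and $\cV$ be the categories of finite-dimensional representations of $G=SL_2(\CC)$ and of a Borel subgroup $B$, and take $A=\CC[G]=\bigoplus_L L^*\fus L|_B$. This algebra is simple because $G\times B$ acts transitively on $G$. A non-trivial irreducible $L$ has no non-zero $B$-fixed vector, so the hypotheses hold, but $L|_B$ is reducible.
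\end{rema}

\section{From tensor categories to vertex algebras}\label{sec:voa}

It remains to translate Main Theorems \ref{mt1} and \ref{mt2}. We work in the setting of Main Theorem \ref{mt3}, with $\FF=\CC$. From now on $\otimes$ is the tensor product of vector spaces, and $M_1\fus M_2$ is the tensor product of modules, with canonical intertwining operator $\cY$. The twist is $\theta=e^{2\pi iL(0)}$. As in \cite{CKM}, modules are grading-restricted generalized modules with weights in finitely many cosets of $\ZZ$, and intertwining operators may be logarithmic. Semisimplicity of $\cU$ means that its objects are finite direct sums of simple modules in $\cU$.

\subsection{Deligne products of module categories}

Let $\cC$ be the category of finite direct sums of $U\otimes V$-modules $M\otimes W$ with $M$ in $\cU$ and $W$ in $\cV$. The next statement is known \cite{CKM,M3}. We include the usual proof, which follows \cite[Theorem 2.10]{ADL}.

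\begin{prop}\label{deligne}
The category $\cC$ has vertex tensor category structure, and the tensor product of vector spaces induces a braided tensor equivalence $\cU\fus\cV\to\cC$. Every submodule of a possibly infinite sum $\bigoplus_{X\in\irr(\cU)}X\otimes V_X$ has the form $\bigoplus_XX\otimes N_X$ for submodules $N_X\subseteq V_X$.
\end{prop}

\begin{proof}
As a $U$-module, $\bigoplus_XX\otimes V_X$ is semisimple with multiplicity spaces $V_X$, on which $V$ acts. Since $\End(X)=\CC$, this gives the description of submodules, and it shows that $\cU\fus\cV\to\cC$ is an equivalence of abelian categories.

Write $\mathcal{I}$ for spaces of intertwining operators. We claim that multiplying intertwining operators gives an isomorphism
\begin{equation}\label{factor}
\mathcal{I}\binom{M_3}{M_1\,M_2}\otimes\mathcal{I}\binom{W_3}{W_1\,W_2}\cong\mathcal{I}\binom{M_3\otimes W_3}{M_1\otimes W_1\;\;M_2\otimes W_2}.
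\end{equation}
Setting $x=1$ identifies intertwining operators with $P(1)$-intertwining maps \cite[Part III, Proposition 4.8]{HLZ}. So an element of the right side is a multilinear form in $m_3',m_1,m_2,w_3',w_1,w_2$. Fix the last three arguments. The Jacobi identity for $U\otimes\vac$ then says that the form is a $P(1)$-intertwining map for $U$. Such maps make up the finite-dimensional space $\Hom(M_1\fus M_2,M_3)$, so we may expand the form uniquely in a basis of this space. The coefficients are trilinear forms in $w_3',w_1,w_2$, and the Jacobi identity for $\vac\otimes V$ says that they are $P(1)$-intertwining maps for $V$. This proves \eqref{factor}.

By \eqref{factor}, $(M_1\fus M_2)\otimes(W_1\fus W_2)$ with the operator $\cY\otimes\cY$ has the universal property of the tensor product in $\cC$. Products and iterates of intertwining operators in $\cC$ converge, being finite sums of products of absolutely convergent series. The parallel transport, unit, associativity, and braiding isomorphisms of \cite{HLZ} are characterized by formulas in the canonical intertwining operators. The tensor products of the isomorphisms for $\cU$ and $\cV$ satisfy these formulas for $\cY\otimes\cY$, and they inherit the coherence properties.
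\end{proof}

\subsection{Extensions as algebras}

We use the following theorem of Huang, Kirillov, and Lepowsky \cite[Theorem 3.2 and Remark 3.3]{HKL}. Its $\frac12\ZZ$-graded form is the purely even case of \cite[Theorem 3.13]{CKL}.

\begin{thm}\label{hkl}
Let a category of modules for a vertex operator algebra $B$ have vertex tensor category structure, and let $R\supseteq B$ be an object with $\theta_R^2=\Id$. The formula $Y_R=\mu\circ\cY$ gives a bijection between $\frac12\ZZ$-graded vertex operator algebra structures on the $B$-module $R$ that extend $B$, and commutative algebra structures $\mu$ on $R$ whose unit is the inclusion of $B$.
\end{thm}

Infinite sums can be handled by direct limit completions \cite{CMY}. In our situation a truncation reduces them to Theorem \ref{hkl} itself.

\begin{prop}\label{infinite}
Let $A=\bigoplus_{X\in\irr(\cU)}X\otimes V_X$, with $V_U=V$ and $\theta_A^2=\Id$, and put $B=U\otimes V$. The formula $Y_A=\mu\circ\cY$ gives a bijection between $\frac12\ZZ$-graded conformal vertex algebra structures on the $B$-module $A$ that extend $B$, and commutative algebra structures on $A$ in $\cC_\oplus$ whose unit is the inclusion of $B$. It preserves ideals and multiplication rules.
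\end{prop}

\begin{proof}
Write $A_X=X\otimes V_X$. By \eqref{factor}, an intertwining operator of type $\binom{A_Z}{A_X\,A_Y}$ vanishes unless $Z$ is one of the finitely many summands of $X\fus Y$. So $Y_A=\mu\circ\cY$ matches intertwining operators of type $\binom{A}{A\,A}$ with morphisms $\mu:A\fus A\to A$ in $\cC_\oplus$. We must compare the axioms for $Y_A$ with those for $\mu$.

Let $A^{(0)}=B$, and let $A^{(1)}\supseteq B$ be any finite sum of the $A_X$. Choose finite sums $A^{(2)}\subseteq A^{(3)}$ of the $A_X$, containing $A^{(1)}$, such that products of $A^{(m)}$ with $A^{(n)}$ lie in $A^{(m+n)}$ whenever $m+n\leq3$. With $t$ a scalar variable of weight zero, set
\[
R=A^{(0)}\oplus A^{(1)}t\oplus A^{(2)}t^2\oplus A^{(3)}t^3\subseteq A\otimes\CC[t]/(t^4).
\]
This is an object of $\cC$, and it inherits both $Y_A$ and $\mu$. Each axiom on either side is multilinear in at most three arguments. If it holds for $A$, then it holds for $R$. Conversely, its instance for arguments in $A^{(1)}t$ is its instance for arguments in $A^{(1)}$, multiplied by a non-zero power of $t$. So $A$ satisfies either set of axioms exactly when every such $R$ does. Theorem \ref{hkl}, applied to each $R$, gives the bijection.

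An ideal of the vertex algebra $A$ is a $B$-submodule, so it has the form given in Proposition \ref{deligne}. The coefficients of $\cY$ span the tensor product module \cite[Part III, Proposition 4.23]{HLZ}. Hence for submodules $N_1,N_2$, the coefficients of $Y_A(N_1,x)N_2$ span $\mu(N_1\fus N_2)$. Thus ideals and multiplication rules agree.
\end{proof}

\subsection{The theorem for vertex operator algebras}

\begin{proof}[Proof of Main Theorem \ref{mt3}]
The adjoint symmetry of intertwining operators (\cite[Proposition 5.5.2]{FHL} and \cite[Part II]{HLZ}) and the isomorphism $U\cong U'$ give natural isomorphisms
\[
\Hom(W\fus X,U)\cong\Hom(W\fus U',X')\cong\Hom(W,X').
\]
Also $X''\cong X$, and $X'$ is simple when $X$ is \cite[Section 5.3]{FHL}. So contragredient modules define a contragredient functor on $\cU$, and likewise on $\cV$. In particular, duals agree with contragredients when the category is rigid.

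For (1), apply the braided equivalence $\Id\fus\tau:\cU\fus\cU^{\rev}\to\cU\fus\cV$ to the algebra of Main Theorem \ref{mt1}. By Proposition \ref{deligne}, this makes $A$ a commutative algebra in $\cC_\oplus$. When $\cU$ is rigid, this algebra is simple and has the stated multiplication rules. For simple $X$, the twists of $X$ and $X'$ are the same scalar, so $\theta$ acts on $X'\otimes\tau(X)$ by $\pm1$. Hence $\theta_A^2=\Id$, and Proposition \ref{infinite} completes the proof.

For (2), the $\frac12\ZZ$-grading gives $\theta_A^2=\Id$. By Propositions \ref{deligne} and \ref{infinite}, $A$ is a simple commutative algebra in $(\cU\fus\cV)_\oplus$. Main Theorem \ref{mt2} now applies, and $V_i^*\cong V_i'$.
\end{proof}

\end{document}
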